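\documentclass[11pt]{article}

\usepackage{amsfonts,amsmath,latexsym}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newenvironment{proof}[1][Proof]
      {\medskip\noindent{\bf #1:}\hspace{1mm}}
      {\hfill$\Box$\medskip}

\begin{document}

\title{A short proof of the tight Erd\H{o}s-Hajnal bound\\ for rainbow triangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Fox, Grinshpun, and Pach showed that the largest two-colored clique guaranteed in a $3$-edge-coloring of $K_n$ with no rainbow triangle has order $\Theta(n^{1/3}\log^2 n)$. More generally, they found the order of magnitude of the largest guaranteed $s$-colored clique when there are $r$ colors. We give a short proof of their theorem for all $r$ and $s$, including the exact power of the logarithm. The proof factors each clique number along the path of a single vertex through Gallai's decomposition. Ramsey's theorem is applied only after the induction on the decomposition is over, so that no logarithms have to be carried through it.
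\end{abstract}

\section{Introduction}

By the bounds of Erd\H{o}s and Szekeres \cite{ES35} and of Erd\H{o}s \cite{E47}, the largest monochromatic clique that one can guarantee in a $2$-coloring of the edges of $K_n$ has order $\Theta(\log n)$. Erd\H{o}s and Hajnal \cite{EH89} conjectured that this becomes a power of $n$ as soon as one fixed colored pattern is forbidden. They also raised the question for more colors, where one looks for a clique that misses a color. A recent preprint of Hajebi \cite{Haj26} disproves the multicolor version in general. It does hold when there are three colors and the pattern is a {\it rainbow triangle}, a triangle whose edges have three different colors. This case was conjectured by Hajnal \cite{H08} and settled in a sharp form by Fox, Grinshpun, and Pach \cite{FGP}.

A {\it Gallai $r$-coloring} assigns colors from $[r]=\{1,\ldots,r\}$ to the edges of a complete graph without creating a rainbow triangle. For $S\subseteq[r]$, call a vertex set {\it $S$-colored} if all edges inside it have colors in $S$. We write $g_S$ for the largest order of an $S$-colored set.

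\begin{theorem}[\cite{FGP}]\label{three}
The minimum of $\max_{|S|=2}g_S$ over all Gallai $3$-colorings of $K_n$ is $\Theta(n^{1/3}\log^2 n)$.
\end{theorem}

This is one case of their general theorem. For $1\le s\le r$, put
$$
c_{r,s}=
\begin{cases}
0 & \text{if $s=r$,}\\
1 & \text{if $s=1<r$,}\\
s(r-s) & \text{if $1<s<r-1$,}\\
1 & \text{if $1<s=r-1$ and $r$ is even,}\\
1+3/r & \text{if $1<s=r-1$ and $r$ is odd.}
\end{cases}
$$

\begin{theorem}[\cite{FGP}]\label{general}
Fix integers $r\ge2$ and $1\le s\le r$, and let $\rho=\binom s2/\binom r2$. The minimum of $\max_{|S|=s}g_S$ over all Gallai $r$-colorings of $K_n$ is $\Theta(n^{\rho}\log^{c_{r,s}}n)$.
\end{theorem}

The purpose of this paper is to give a short proof of Theorem \ref{general}. Besides the classical bounds on Ramsey numbers, the only result we assume is the structure theorem of Gallai \cite{Ga67} (see also \cite{GS04}).

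\begin{lemma}[Gallai]\label{gallai}
For every Gallai $r$-coloring on at least two vertices, with $r\ge 2$, there are a pair of colors $Q$ and a partition of the vertex set into nonempty parts $V_1,\ldots,V_t$, $t\ge2$, such that for all $i\ne j$ the edges between $V_i$ and $V_j$ have a single color, which belongs to $Q$.
\end{lemma}

The upper bound in Theorem \ref{general} comes from a product construction, and an easy induction on Lemma \ref{gallai} gives the lower bound $n^\rho$. The difficulty is the logarithmic factor in the lower bound. In \cite{FGP} it is collected during the induction. Since the decomposition may have many levels, one cannot afford to lose a constant factor at each of them. This leads to slowly growing auxiliary functions, with separate cases according to the sizes of the parts, and to one argument for three colors and a longer one for the general theorem. We know of no other proof. Later work includes Wagner's analogue for chromatic numbers \cite{W17}, where no logarithms arise, and exact results for small cliques (see, e.g., \cite{AABD}).

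Our proof separates the induction from Ramsey's theorem. Follow a vertex $v$ down the decomposition. At each step the value of $g_S$ on the current part drops by some ratio, and these ratios multiply to $g_S$. Grouping them according to the pair of colors used at the step gives an exact factorization
$$g_S=\prod_P x_{S,P}(v),$$
with one factor for each pair of colors $P$. We show that for a suitable $v$, the same for all $S$, these factors behave like the clique numbers of the factors of a product coloring. The two inductions that are needed take a few lines each and lose nothing. Ramsey's theorem is applied afterwards, to cliques that may run through all levels of the decomposition, so constant factors are lost only a bounded number of times.

Several ingredients come from \cite{FGP}, and we reprove all that we use. These are the upper bound construction, the labeling of edges by pairs of colors, the plan of comparing a coloring with a product by means of weights $w_P$, and the pairing of color sets that differ in one color. Lemma \ref{balanced} is a qualitative form of their discrepancy lemma. Lemma \ref{ramsey} is a variant of their weighted Ramsey theorem and, like it, is proved by grouping vertices of similar weights; an earlier weighted Ramsey theorem is due to Conlon, Fox, and Sudakov \cite{CFS}. Lemma \ref{product} adds vertex weights to the induction which gives $n^{1/3}$ in \cite{FGP}, and with two labels it is an instance of Fulkerson's max-max inequality \cite{Fu72}. What is new here is the factorization in Lemma \ref{factor}, whose proof resembles that of Kraft's inequality for prefix codes, and its use in Proposition \ref{weights}.

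Section \ref{sectupper} gives the upper bound. Section \ref{sectdecomp} contains the two inductions, and Section \ref{sectramsey} the form of Ramsey's theorem that we need. These are combined in Section \ref{sectweights}, and the lower bounds are deduced in Section \ref{sectlower}. Logarithms are natural, implied constants may depend on $r$ and $s$, and $P$ always ranges over the two-element subsets of $[r]$.

\section{Lexicographic product colorings}\label{sectupper}

In this section we settle the extreme values of $s$ and prove the upper bound in Theorem \ref{general}. We use the theorem of Erd\H{o}s \cite{E47} that $K_m$ has a $2$-edge-coloring whose monochromatic cliques all have order $O(\log m)$.

The case $s=r$ is trivial. For $s=1$, Erd\H{o}s' coloring gives the upper bound, as two colors cannot form a rainbow triangle. The lower bound follows from the standard consequence of the Erd\H{o}s-Szekeres argument that every $r$-edge-coloring on $r^{rk}$ vertices has a monochromatic $K_k$. {\it From now on we assume $1<s<r$.}

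Let $F_1,\ldots,F_k$ be edge-colorings of complete graphs on sets $X_1,\ldots,X_k$. Their {\it lexicographic product} $F$ has vertex set $X_1\times\cdots\times X_k$. It gives the edge $uv$ the color $F_j(u_j,v_j)$, where $j$ is the first coordinate in which $u$ and $v$ differ.

\begin{lemma}\label{lex}
If each $F_j$ uses at most two colors, then $F$ has no rainbow triangle, and $g_S(F)\le\prod_j g_S(F_j)$ for every $S$.
\end{lemma}

\begin{proof}
Given three vertices, let $j$ be the first coordinate in which they do not all agree. If they take three different values there, their triangle is colored by $F_j$. Otherwise, the two edges at the vertex with the exceptional value have the same color. In neither case is the triangle rainbow.

In an $S$-colored set of $F$, the vertices with prescribed first $j-1$ coordinates have $j$th coordinates forming an $S$-colored set of $F_j$. So there are at most $g_S(F_j)$ choices for the $j$th coordinate given the earlier ones.
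\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{general}]
Let $\Gamma$ be a graph on $[r]$ whose edges $P$ carry real numbers $n_P\ge2$ with product $n$. For each edge $P$, take Erd\H{o}s' coloring on $\lceil n_P\rceil$ vertices using the two colors of $P$. Form the product of these colorings and keep any $n$ of its vertices. By Lemma \ref{lex}, this is a Gallai coloring with
$$g_S=O\Big((\log n)^{b(S)}\prod_{P\in E(\Gamma),\,P\subseteq S}n_P\Big),$$
where $b(S)$ is the number of edges of $\Gamma$ with exactly one end in $S$. Let $n$ be large and $|S|=s$.

If $s<r-1$, take $\Gamma$ complete and all $n_P$ equal. Then $g_S=O(n^\rho\log^{s(r-s)}n)$.

If $s=r-1$, then $\rho=1-2/r$. For even $r$, take a perfect matching with $n_P=n^{2/r}$, which gives $g_S=O(n^\rho\log n)$. For odd $r$, take a triangle and a perfect matching of the other $r-3$ colors. Put $n_P=p:=n^{1/r}(\log n)^{(r-3)/(2r)}$ on the triangle and $n_P=q:=n^{2/r}(\log n)^{-3/r}$ on the matching, so that $p^3q^{(r-3)/2}=n$. According as the color missing from $S$ lies in the triangle or in the matching, $g_S$ is $O(np^{-2}\log^2n)$ or $O(nq^{-1}\log n)$. Both are $O(n^\rho\log^{1+3/r}n)$.
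\end{proof}

\section{Two lemmas on Gallai decompositions}\label{sectdecomp}

In this section we carry out the two inductions. Fix a Gallai $r$-coloring on a vertex set $V$. If $|V|\ge2$, choose $Q$ and $V_1,\ldots,V_t$ as in Lemma \ref{gallai}, and give the {\it label} $Q$ to every edge between different parts. Repeat this inside each part until only single vertices remain. Every edge then has one label, which is a pair of colors containing the color of the edge. We keep this labeling fixed.

A {\it $P$-clique} is a vertex set in which every edge has label $P$; sets with at most one vertex count as $P$-cliques for every $P$. Note that a $P$-clique is $P$-colored. For $P\ne Q$, every $P$-clique lies in a single part $V_i$, while a union of $Q$-cliques, one from each part, is again a $Q$-clique.

For $f:V\to[0,\infty)$, let $\omega_P(f)$ be the maximum of $\sum_{v\in K}f(v)$ over all $P$-cliques $K$.

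\begin{lemma}\label{product}
For any functions $f_P:V\to[0,\infty)$, one for each pair of colors,
$$\sum_{v\in V}\prod_P f_P(v)\le\prod_P\omega_P(f_P).$$
\end{lemma}

\begin{proof}
We use induction on $|V|$. For $|V|=1$ the two sides are equal. Otherwise, let $\omega_{P,i}$ be the maximum $f_P$-weight of a $P$-clique in $V_i$. We have $\omega_{P,i}\le\omega_P(f_P)$ for all $P$, and $\sum_i\omega_{Q,i}\le\omega_Q(f_Q)$. Applying the induction hypothesis to each part,
$$\sum_{v\in V}\prod_Pf_P(v)\le\sum_i\prod_P\omega_{P,i}\le\Big(\sum_i\omega_{Q,i}\Big)\prod_{P\ne Q}\omega_P(f_P)\le\prod_P\omega_P(f_P),$$
as required.
\end{proof}

The second lemma is the factorization described in the introduction.

\begin{lemma}\label{factor}
For every $S\subseteq[r]$ there are functions $x_{S,P}:V\to[1,\infty)$, one for each pair of colors $P$, such that
\begin{enumerate}
\item[(a)] $\prod_Px_{S,P}(v)=g_S$ for every vertex $v$;
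\item[(b)] $\sum_{v\in K}1/x_{S,P}(v)\le1$ for every $P$ and every $S$-colored $P$-clique $K$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $|V|$. For $|V|=1$, take all the functions equal to $1$. Otherwise, let $g_i$ be the largest order of an $S$-colored subset of $V_i$, so $1\le g_i\le g_S$, and let $x^i_{S,P}$ be the functions given by induction on $V_i$. For $v\in V_i$, set
$$x_{S,Q}(v)=\frac{g_S}{g_i}\,x^i_{S,Q}(v),\qquad x_{S,P}(v)=x^i_{S,P}(v)\quad\text{for }P\ne Q.$$
Then (a) holds. So does (b) for $P\ne Q$, since $K$ then lies in one part.

Now let $K$ be an $S$-colored $Q$-clique, and let $I$ index the parts that meet $K$. The color joining any two of these parts appears in $K$, and hence belongs to $S$. The union of largest $S$-colored subsets of these parts is therefore $S$-colored, so $\sum_{i\in I}g_i\le g_S$. It follows that
$$\sum_{v\in K}\frac1{x_{S,Q}(v)}=\sum_{i\in I}\frac{g_i}{g_S}\sum_{v\in K\cap V_i}\frac1{x^i_{S,Q}(v)}\le\sum_{i\in I}\frac{g_i}{g_S}\le1,$$
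which completes the induction.
\end{proof}

\section{A summed form of Ramsey's theorem}\label{sectramsey}

In this section we show that two inequalities of type (b), one for red cliques and one for blue cliques, yield an inequality of the same type for a whole red-blue clique. We use the theorem of Erd\H{o}s and Szekeres \cite{ES35} that a red-blue complete graph with no red $K_{k+1}$ and no blue $K_{\ell+1}$ has fewer than $\binom{k+\ell}{k}$ vertices. By Vandermonde's identity,
\begin{equation}\label{es}
\binom{k+\ell}{k}=\sum_{j\ge0}\binom kj\binom\ell j\le\sum_{j\ge0}\frac{(k\ell)^j}{(j!)^2}\le\bigg(\sum_{j\ge0}\frac{(k\ell)^{j/2}}{j!}\bigg)^2=e^{2\sqrt{k\ell}}.
\end{equation}

\begin{lemma}\label{ramsey}
Let the edges of the complete graph on a finite set $K$ be colored red and blue, and let $x,y:K\to[1,\infty)$. Suppose that $1/x$ sums to at most $1$ on every red clique and that $1/y$ sums to at most $1$ on every blue clique. Then
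$$\sum_{v\in K}e^{-6\sqrt{x(v)y(v)}}\le1.$$
\end{lemma}

\begin{proof}
For positive integers $k$ and $\ell$, consider the vertices with $\lfloor x(v)\rfloor=k$ and $\lfloor y(v)\rfloor=\ell$. Each has $1/x(v)>1/(k+1)$, so no $k+1$ of them form a red clique. Likewise, no $\ell+1$ of them form a blue clique. By \eqref{es} there are at most $e^{2\sqrt{k\ell}}$ such vertices, and each contributes at most $e^{-6\sqrt{k\ell}}$ to the sum. Since $e^z\ge ez$ for all $z$, the sum is at most
$$\sum_{k,\ell\ge1}e^{-4\sqrt{k\ell}}\le e^{-4}\sum_{k,\ell\ge1}\frac1{k^2\ell^2}=e^{-4}\Big(\frac{\pi^2}6\Big)^2,$$
which is less than $1$.
\end{proof}

\section{Comparison with a product coloring}\label{sectweights}

In this section we attach to an arbitrary Gallai coloring numbers $w_P$ which play the part of the numbers $n_P$ in Section \ref{sectupper}. For the rest of the paper, $S$ ranges over the $s$-element subsets of $[r]$, and
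$$N=\binom{r-2}{s-2},\qquad M=\binom{r-2}{s-1}.$$
Thus a given pair $P$ is contained in $N\ge1$ of the sets $S$, and meets $2M$ of them in exactly one color.

\begin{proposition}\label{weights}
For every Gallai $r$-coloring on $n$ vertices there are real numbers $w_P\ge1$ such that
\begin{enumerate}
\item[(i)] $\prod_Pw_P\ge(N+M)^{-\binom r2}\,n$;
\item[(ii)] $g_S\ge\prod_{P\subseteq S}w_P$ for every $S$;
\item[(iii)] $\prod_Sg_S\ge\prod_P\Big(w_P^{N}\,\max\big(1,\frac16\log w_P\big)^{2M}\Big)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take the functions $x_{S,P}$ from Lemma \ref{factor}. For $P=\{a,b\}$, let $w_P(v)\ge 1$ be the least of the following $N+M$ numbers:
\begin{align}
&x_{S,P}(v), &&\text{for }S\supseteq P;\label{first}\\
&\exp\Big(6\sqrt{x_{Z\cup\{a\},P}(v)\,x_{Z\cup\{b\},P}(v)}\Big), &&\text{for }Z\subseteq[r]\setminus P\text{ with }|Z|=s-1.\label{second}
\end{align}

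Let $K$ be a $P$-clique. We claim that the reciprocal of each of these $N+M$ functions sums to at most $1$ on $K$. For \eqref{first} this is Lemma \ref{factor}(b), since $K$ is $S$-colored. For \eqref{second}, recall that $K$ uses only the colors $a$ and $b$. A clique of color $a$ in $K$ is a $(Z\cup\{a\})$-colored $P$-clique, so $1/x_{Z\cup\{a\},P}$ sums to at most $1$ on it by Lemma \ref{factor}(b). The same holds with $b$ in place of $a$, and the claim follows from Lemma \ref{ramsey}.

As $1/w_P(v)$ is at most the sum of the $N+M$ reciprocals, we get $\omega_P(1/w_P)\le N+M$. Lemma \ref{product} now gives
$$\sum_{v\in V}\prod_P\frac1{w_P(v)}\le(N+M)^{\binom r2}.$$
Fix a vertex $v$ whose term in this sum is smallest, and put $w_P=w_P(v)$. Then (i) holds.

By Lemma \ref{factor}(a), $g_S=\prod_Px_{S,P}(v)$. Every factor is at least $1$, and those with $P\subseteq S$ are at least $w_P$ by \eqref{first}. This proves (ii).

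For (iii), write $\prod_Sg_S=\prod_P\prod_Sx_{S,P}(v)$ and fix $P=\{a,b\}$. Each of the $N$ sets $S\supseteq P$ contributes a factor of at least $w_P$. The sets meeting $P$ in one color form $M$ pairs $Z\cup\{a\},Z\cup\{b\}$. Each such pair contributes at least $1$, and also at least $(\frac16\log w_P)^2$ by \eqref{second}. Every other set contributes at least $1$.
\end{proof}

\section{Tight lower bounds}\label{sectlower}

By Proposition \ref{weights}(iii), every pair $P$ for which $w_P$ is at least a fixed power of $n$ gains a power of $\log n$ in $\prod_S g_S$. In this section we show that there are enough such pairs, unless (ii) already gives a much larger $S$-colored set. We begin with three colors, where this is immediate. The general argument does not depend on this case.

\subsection{Three colors}

\begin{proof}[Proof of the lower bound in Theorem \ref{three}]
Here $N=M=1$, so the three weights satisfy $\prod_Pw_P\ge n/8$ and $w_P\le g_P$. We are done if some $g_P$ exceeds $n^{2/5}$. Otherwise each weight is at most $n^{2/5}$, and hence each is at least $n^{1/5}/8$. By (iii),
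$$\prod_Pg_P\ge\frac n8\Big(\big(\tfrac1{30}-o(1)\big)\log n\Big)^6,$$
so some $g_P$ is at least $\big(\frac1{1800}-o(1)\big)n^{1/3}\log^2n$.
\end{proof}

\subsection{Balanced edge-weighted graphs}

Let $m$ be the number of edges of the graph $\Gamma$ used in Section \ref{sectupper}. That is, $m=\binom r2$ if $s<r-1$, while for $s=r-1$ we have $m=r/2$ if $r$ is even and $m=(r+3)/2$ if $r$ is odd. Counting pairs $(P,S)$ with $P\subseteq S$, and then those with $|P\cap S|=1$, we obtain
\begin{equation}\label{exponents}
\frac{N}{\binom rs}=\rho,\qquad\frac{2Mm}{\binom rs}=\frac{s(r-s)\,m}{\binom r2}=c_{r,s}.
\end{equation}

\begin{lemma}\label{balanced}
Let $u_P\ge0$ be weights such that $\sum_{P\subseteq S}u_P$ has the same positive value for all $s$-element sets $S\subseteq[r]$. Then at least $m$ of the weights are positive.
\end{lemma}

\begin{proof}
Suppose first that $s<r-1$, and fix distinct colors $a,b$. For every $(s-1)$-element set $Z\subseteq[r]\setminus\{a,b\}$, comparing $Z\cup\{a\}$ with $Z\cup\{b\}$ gives $\sum_{z\in Z}(u_{az}-u_{bz})=0$. Since $1\le s-1<r-2$, any two elements of $[r]\setminus\{a,b\}$ can be exchanged for one another in a suitable $Z$. So $u_{az}-u_{bz}$ does not depend on $z$, and must be zero. Thus intersecting pairs have equal weights, and all $\binom r2$ weights are equal and positive.

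Now suppose that $s=r-1$. The hypothesis says that all colors $a$ have the same weighted degree $d=\sum_{b\ne a}u_{ab}$, and $d>0$. The graph of pairs with positive weight therefore has no isolated vertex, so it has at least $r/2$ edges. If $a$ has only one neighbor $b$ in this graph, then $u_{ab}=d$, and so $b$ has no other neighbor. Hence each component either is a single edge or has minimum degree at least $2$. If $r$ is odd, some component is of the second kind. It has at least three vertices, so the degrees sum to at least $r+3$.
\end{proof}

\subsection{Many colors}

\begin{proof}[Proof of the lower bound in Theorem \ref{general}]
Suppose that the bound fails. Then there is a sequence of Gallai $r$-colorings, with $n\to\infty$, along which
\begin{equation}\label{contrary}
\max_Sg_S=o(n^\rho\log^{c_{r,s}}n).
\end{equation}
Choose weights $w_P$ for each coloring by Proposition \ref{weights}. By (ii) we have $1\le w_P\le n$. Passing to a subsequence, we may assume that $\log w_P/\log n$ tends to a limit $u_P\in[0,1]$ for every $P$.

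By (i), $\sum_Pu_P\ge1$, so the average of $\sum_{P\subseteq S}u_P$ over all $S$ is $\rho\sum_Pu_P\ge\rho$. By (ii) and \eqref{contrary}, each of these sums is at most $\rho$. They are therefore all equal to $\rho>0$, and Lemma \ref{balanced} gives at least $m$ pairs $P$ with $u_P>0$. These pairs have $\log w_P=\Omega(\log n)$ along the subsequence. Hence, by (i) and (iii),
$$\prod_Sg_S=\Omega\big(n^N\log^{2Mm}n\big).$$
The product has $\binom rs$ factors, so \eqref{exponents} shows that the largest of them is $\Omega(n^\rho\log^{c_{r,s}}n)$. This contradicts \eqref{contrary} and completes the proof.
\end{proof}

The passage to a subsequence is the only step of the lower bound that does not give an explicit constant. It takes the place of the second moment estimate in \cite{FGP}.

\end{document}
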